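\let\accentvec\vec
\documentclass{llncs}
\let\vec\accentvec
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[neveradjust]{paralist}
\usepackage{hyperref}
\newcommand{\Am}{\bar{\Delta}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\proofEnd}{\hfill\ensuremath{\blacksquare}}

\begin{document}
\title{Optimal Degree-distributions for Left-perfect Matchings on Both Sides of the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a bipartite multigraph with $n$ left nodes and $m\ge n$ right nodes, let
every left node draw a degree from a distribution of its own and then pick that
many random right neighbors. For a prescribed non-integral average degree
$\Am>2$, which distributions make a left-perfect matching most likely?
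Dietzfelbinger and Rink proved that only the degrees $\floor{\Am}$ and
$\ceil{\Am}$ should be used, which leaves an $(n-1)$-dimensional family of
candidates. For large $m$ we determine the exact optimum for all $n$ outside a
window of width $o(m)$ around the matching threshold. Below the window it is
optimal to fix the degrees in advance, except for one node if rounding requires
it. Above the window it is optimal to give all nodes the same distribution. In
both cases the optimum is unique up to renaming the nodes. This proves both
parts of a conjecture of Dietzfelbinger and Rink, in a stronger form: the
window has width $O(\sqrt{m\ln m})$ for $\Am>9/4$, and width $O(m^{17/18})$ for
$2<\Am\le 9/4$.
\end{abstract}

\section{Introduction}
Let $G$ be a bipartite multigraph with a set $S$ of $n$ left nodes and a set $T$
of $m\ge n$ right nodes. Every $x\in S$ draws a degree $D_x\in\{1,\dots,m\}$
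from a probability mass function $\rho_x$. It then makes $D_x$ uniform choices
from $T$, with replacement, and $N_x$ denotes the set of chosen nodes. All these
experiments are independent. We call a graph \emph{matchable} if it has a
matching that covers all left nodes, and the probability of this event is the
\emph{success probability}.

Given a constant $\Am$, a sequence $(\rho_x)_{x\in S}$ is \emph{optimal} if it
maximizes the success probability subject to $\frac1n\sum_x\E(D_x)=\Am$. The
maximum is attained, since we maximize a continuous function on a compact set.
We want to identify the optimal sequences when $\Am$ is not an integer.

\subsection{Motivation and Related Work}
In offline cuckoo hashing the left nodes are keys, the right nodes are table
cells, and a left-perfect matching is a placement of all keys. The number $\Am$
is the average number of cells that a lookup may have to inspect. For a common
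integral degree, the load $n/m$ up to which a placement is likely to exist was
found in \cite{DGMMPR,FP,FM}. Dietzfelbinger et al.~\cite{DGMMPR} also treated
non-integral averages, and showed that the degree of a single key should be
concentrated around its mean. The asymptotic size of a maximum matching is
known for general degree distributions~\cite{BLS}, and for a common degree the
success probability can be computed exactly in polynomial time~\cite{ZR}.

The closest earlier work is that of Dietzfelbinger and Rink~\cite{DR}, who posed
the problem above and solved it for integral $\Am\ge2$. For non-integral $\Am>2$
they obtained two results.
\begin{compactenum}[(DR1)]
\item For $3\le n\le m$, every optimal sequence is \emph{near optimal}, which
means that each $\rho_x$ is supported on $\{\floor{\Am},\ceil{\Am}\}$
\cite[Theorem~1]{DR}.\footnote{The statement in \cite{DR} includes $n=2$. We
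leave this case out, since there only $D_y+D_z$ matters and further sequences
tie. The strict inequalities in \cite{DR} need that, with positive probability,
$n-2$ left nodes block some right node. This holds for $n\ge3$.}
\item There is a threshold $c^*(\Am)$ such that, for $n=cm$ and $m\to\infty$, the
success probability of near optimal sequences tends to $1$ if $c<c^*(\Am)$ and
to $0$ if $c>c^*(\Am)$ \cite[Proposition~1]{DR}.
\end{compactenum}
Neither result distinguishes between near optimal sequences. On the basis of
experiments, Dietzfelbinger and Rink conjectured that fixed degrees are optimal
for $c<c^*(\Am)$ and that identically distributed degrees are optimal for
$c>c^*(\Am)$ \cite[Conjecture~1]{DR}. To our knowledge, neither part has been
proved before.

After (DR1), the task is to maximize the expectation of a function of a sum of
independent Bernoulli variables with given mean. Hoeffding~\cite{Hoe} showed
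that such a maximum is attained by parameters that take at most one value other
than $0$ and $1$. Which parameters these are depends on the function. We use
his method of varying two parameters at a time, together with a formula from
\cite{DR} for the effect of two left nodes. We also use the log-concavity of
basis generating polynomials of matroids~\cite{AOV,BH}.

\subsection{Results}
Throughout, $\Am>2$ is a non-integral constant, and
\[
 l=\floor{\Am},\qquad p=\Am-l,\qquad \alpha=1-p .
\]
A near optimal sequence is described by the numbers $p_x=\rho_x(l+1)$, whose sum
is $pn$. We call it \emph{binomial} if $p_x=p$ for all $x$. We call it
\emph{fixed} if at most one $p_x$ lies strictly between $0$ and $1$. The fixed
sequence is unique up to renaming the left nodes. If $pn$ is an integer, it
gives degree $l$ to $\alpha n$ nodes and degree $l+1$ to the others.

Let $G(n,k)$ be the random graph in which $k$ left nodes have degree $l+1$ and
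$n-k$ left nodes have degree $l$, and let $G_n=G(n,\floor{pn})$. For finite $m$
we locate the threshold at
\[
 n^*=n^*(m)=\max\{n : \Pr(G_n\text{ is matchable})\ge 1/2\}.
\]

\begin{theorem}\label{thm:main}
For each non-integral $\Am>2$ there are constants $C$ and $m_0$ such that the
following holds for all $m\ge m_0$ and $3\le n\le m$. Let
\[
 (w_-,w_+)=\begin{cases}
  \big(C\sqrt{m\ln m},\ C\sqrt m\,\big)&\text{if }\Am>9/4,\\
  \big(Cm^{17/18},\ Cm^{17/18}\big)&\text{if }\Am\le 9/4.
 \end{cases}
\]
\begin{compactenum}[(i)]
\item If $n\le n^*-w_-$, then a sequence is optimal if and only if it is fixed.
\item If $n\ge n^*+w_+$, then the binomial sequence is the only optimal sequence.
\end{compactenum}
\end{theorem}

The theorem identifies the exact maximizer for each such pair $(n,m)$. From
(DR2) one gets $n^*/m\to c^*(\Am)$, see Lemma~\ref{lem:location}. Hence the
conjecture is the special case in which $\abs{n-n^*}$ is linear in $m$.

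\begin{corollary}[{Conjecture 1 of \cite{DR}}]
Let $n=cm$ for a constant $c\in(0,1]$, and let $m$ be sufficiently large. If
$c<c^*(\Am)$, then exactly the fixed sequences are optimal. If $c>c^*(\Am)$, then
only the binomial sequence is optimal.
\end{corollary}

Above the threshold both success probabilities are small, but their ratio is
large. For constant $c>c^*(\Am)$ it is exponential in $m$.

\begin{proposition}\label{prop:gain}
In the situation of Theorem~\ref{thm:main}~(ii) let $t=n-n^*$. The success
probability of the binomial sequence exceeds that of the fixed sequence by a
factor $\exp(\Omega(t^2/m))$ if $\Am>9/4$, and by a factor
$\exp(\Omega(t^{18}/m^{17}))$ otherwise.
\end{proposition}

\noindent\textbf{Overview of the paper.}
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three lemmas and then
proves them. Proposition~\ref{prop:gain} comes out of the proof of the third.
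Two auxiliary statements that need only standard arguments are proved in the
appendices.

\section{Optimality of Fixed and Binomial Degrees}\label{sec:main}
The constants $\eta,c_1,c_2,c_3$ and those hidden in $O$, $\Omega$, $\Theta$ are
positive and depend only on $\Am$. We first choose $C\ge1$ sufficiently large,
and then $m_0$.

By (DR1) it suffices to compare near optimal sequences. Let $F(k)=F_n(k)$ be the
success probability of $G(n,k)$, and put $F(k)=F(n)$ for $k>n$. The function $F$
is positive. It is nondecreasing, because an additional choice destroys no
matching. If $X$ is the number of left nodes of degree $l+1$, then the success
probability of the sequence is $\E F(X)$.

For distinct $y,z\in S$ let $X'$ be the number of nodes of degree $l+1$ in
$S-\{y,z\}$, let $A_i=\E F(X'+i)$, and let
\[
 K_{yz}=2A_1-A_0-A_2 .
\]
Up to a positive factor this is the quantity $K$ of \cite[Section~3]{DR}. The
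numbers $A_i$ do not depend on $p_y$ and $p_z$, and
\begin{equation}\label{eq:exchange}
 \E F(X)=A_0+(p_y+p_z)(A_1-A_0)-p_yp_z\,K_{yz}.
\end{equation}
Below the threshold we can determine the sign of $K_{yz}$.

\begin{lemma}\label{lem:below}
If $n\le n^*-w_-$, then $K_{yz}>0$ for every near optimal sequence and all
distinct $y,z\in S$.
\end{lemma}

Lemma~\ref{lem:below} is proved in Section~\ref{sec:below}. Suppose that an
optimal sequence has $p_y,p_z\in(0,1)$. Moving these two numbers apart while
keeping their sum decreases $p_yp_z$. By \eqref{eq:exchange} this increases the
success probability, which is impossible. So every optimal sequence is fixed.
All fixed sequences have the same success probability, and
Theorem~\ref{thm:main}~(i) follows.

Above the threshold, $K_{yz}$ depends on the structure of the graph conditioned
on the rare event that it is matchable. We avoid analyzing this structure.
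Instead we show that a sequence with $K_{yz}\ge0$ cannot compete with the
binomial sequence. Let
\[
 k_0=\ceil{pn+\sqrt n/2}+1 .
\]

\begin{lemma}\label{lem:five}
If a near optimal sequence has $K_{yz}\ge0$ for some distinct $y,z\in S$, then its
success probability is at most $5F(k_0)$.
\end{lemma}

\begin{lemma}\label{lem:above}
If $n\ge n^*+w_+$, then the success probability of the binomial sequence is
larger than $5F(k_0)$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:five} and~\ref{sec:above}. Together
they show that for $n\ge n^*+w_+$ an optimal sequence has $K_{yz}<0$ for all
distinct $y,z$. If $p_y\ne p_z$, then replacing both by their average increases
$p_yp_z$, and hence the success probability. So all $p_x$ are equal, which is
Theorem~\ref{thm:main}~(ii).

The proofs use the following notation. All graphs have right node set $T$, and
$H\subseteq H'$ means that $H'$ arises from $H$ by adding left nodes. Since
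$\floor{pn}$ and $n-\floor{pn}=\ceil{\alpha n}$ are nondecreasing in $n$, we may
assume $G_1\subseteq G_2\subseteq\cdots$. A right node of $H$ is \emph{blocked} if
every maximum matching covers it. This extends the notion of \cite{DR} to graphs
that are not matchable. Let $B(H)$ be the set of blocked nodes, and let
$\beta(H)=\abs{B(H)}/m$. A set $W\subseteq T$ is \emph{saturated} if there are
$\abs W$ left nodes that have all their neighbors in $W$ and can be matched onto
$W$.

\subsection{The Blocked Set is Either Small or Large}\label{sec:blocked}
This section collects the tools that Lemmas~\ref{lem:below}
and~\ref{lem:above} have in common. The first one belongs to the theory of
Dulmage and Mendelsohn~\cite{DM}. A proof is included in
Appendix~\ref{app:blocked}.

\begin{lemma}\label{lem:blocked}
The following holds for every graph $H$.
\begin{compactenum}[(a)]
\item A new left node $x$ increases the size of a maximum matching if and only if
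$N_x\not\subseteq B(H)$.
\item The set $B(H)$ is saturated and contains every saturated set.
\item If $H\subseteq H'$, then $B(H)\subseteq B(H')$. No left node $x$ of $H$ has
$\abs{N_x-B(H)}=1$.
\end{compactenum}
\end{lemma}

If $H$ has $a$ left nodes of degree $2$, let $\lambda(H)=2a/m$. For $l\ge3$ this
number is $0$ in all graphs that we consider.

\begin{lemma}\label{lem:gap}
Let $H$ have at most $m$ left nodes, with deterministic degrees from $\{l,l+1\}$.
Let $2/m\le\eps\le1/2$ and $\delta=\eps^2/(16l+36)$.
\begin{compactenum}[(a)]
\item If $\abs{\lambda(H)-1}\ge\eps$, then $\Pr(\abs{B(H)}=s)\le e^{-\delta s}$ for
$1\le s\le\delta m$.
\item If $\abs{\lambda(H)-1}\ge2\eps$, then
$\Pr(H\text{ is not matchable and }\beta(H)\le\delta)\le 16/(\delta^3m)$.
\end{compactenum}
\end{lemma}

\begin{proof}
(a) Write $\lambda=\lambda(H)=2a/m\in[0,2]$ and $\xi=s/m$, and fix a set
$W\subseteq T$ of size $s$. If $B(H)=W$, then there are distinct left nodes $x_v$,
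$v\in W$, such that one choice of $x_v$ equals $v$ and its other choices lie in
$W$. For a given $v$, a given node of degree $d$, and a given one of its $d$
choices, this has probability $\xi^{d-1}/m$. The sum of these probabilities over
all nodes and choices is at most $\lambda\xi+(l+1)\xi^2$.

At least $a-s$ nodes of degree $2$ are not among the $x_v$. By
Lemma~\ref{lem:blocked}~(c), none of them may have exactly one choice in $W$. This
event is independent of the choices of the $x_v$, and its probability is at most
\[
 e^{-2\xi(1-\xi)(a-s)}=e^{-s(1-\xi)(\lambda-2\xi)}\le e^{-s(\lambda-4\xi)} .
\]
There are at most $(e/\xi)^s$ sets $W$, so the union bound gives
\begin{equation}\label{eq:firstmoment}
 \Pr(\abs{B(H)}=s)\le\Big[\big(\lambda+(l+1)\xi\big)\,e^{1-\lambda+4\xi}\Big]^s .
\end{equation}
For $-1<u\le1$ we have $\ln(1+u)-u\le-u^2/4$. Hence
$\lambda e^{1-\lambda}\le e^{-\eps^2/4}$. Also $e^{1-\lambda}\le e\le4e^{-\eps^2/4}$.
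For $\xi\le\delta$ the bracket in \eqref{eq:firstmoment} is therefore at most
\[
 e^{-\eps^2/4}\big(1+4(l+1)\xi\big)e^{4\xi}\le e^{-\eps^2/4+(4l+8)\delta}=e^{-\delta}.
\]

(b) If $H$ is not matchable, then some maximum matching misses a left node $x$,
and Lemma~\ref{lem:blocked} gives $N_x\subseteq B(H-x)\subseteq B(H)$. The graph
$H-x$ satisfies the hypothesis of (a), and $x$ makes at least two choices,
independently of $H-x$. Summing over $x$, we get the bound
\[
 m\sum_{s\ge1}\Big(\frac sm\Big)^2e^{-\delta s}
 \le\frac{2}{m(1-e^{-\delta})^3}\le\frac{16}{\delta^3m}.
\]
This proves the lemma.\proofEnd
\end{proof}

A large blocked set makes it unlikely that further left nodes can be matched.
The idea of excluding small obstructions and then adding random nodes is
standard; see \cite{Lel} for its use in connection with cuckoo hashing.

\begin{lemma}\label{lem:sprinkle}
Let $m\ge24$, and let $H\subseteq H'$ have deterministic degrees and at most $m$
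left nodes. If at least $h\ge0$ of the additional nodes of $H'$ have degree $l$,
then for every $\delta\in(0,1]$
\[
 \Pr(\beta(H)\ge\delta)\cdot\Pr(H'\text{ is matchable})
 \le2\exp\big(-\delta^{2l}h^2/(4m)\big).
\]
\end{lemma}

\begin{proof}
Let $u=\delta^lh/2$. We may assume $u\ge4$, since otherwise the right-hand side
exceeds $1$. Let $Z$ be the number of left nodes missed by a maximum matching of
$H'$. Condition on a graph $H$ with $\beta(H)\ge\delta$. The number of additional
nodes $x$ of degree $l$ with $N_x\subseteq B(H)$ is binomially distributed with
mean at least $2u\ge8$. By Chebyshev's inequality it is at least $u$ with
probability at least $1/2$. In that case at least $\abs{B(H)}+u$ left nodes have
all their neighbors in the saturated set $B(H)$, and so $Z\ge u$. Thus
$\Pr(\beta(H)\ge\delta)\le2\Pr(Z\ge u)$.

Changing one neighborhood changes $Z$ by at most $1$. By McDiarmid's
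inequality~\cite{McD}, each of the events $Z\ge\E Z+v$ and $Z\le\E Z-v$ has
probability at most $e^{-2v^2/m}$, for $v\ge0$. With $v=\min\{\E Z,u\}$ we obtain
\[
 \Pr(Z=0)\cdot\Pr(Z\ge u)\le e^{-2v^2/m-2(u-v)^2/m}\le e^{-u^2/m},
\]
and the lemma follows.\proofEnd
\end{proof}

We need only rough information about $n^*$. It is proved in
Appendix~\ref{app:location}.

\begin{lemma}\label{lem:location}
There is a constant $\eta\in(0,1/2)$ such that the following holds for large $m$.
\begin{compactenum}[(a)]
\item A random graph with at most $m$ left nodes, all of degree at most $l+1$, has
at least $\eta m$ isolated right nodes with probability $1-e^{-\Omega(m)}$.
\item We have $\eta m\le n^*\le(1-\eta)m$.
\item If $9/4<\Am<3$, then $2\alpha n^*\le(1-\eta)m$.
\end{compactenum}
Moreover, $n^*/m\to c^*(\Am)$ as $m\to\infty$.
\end{lemma}

Now let $n$ be as in part (i) or part (ii) of Theorem~\ref{thm:main}. For the
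rest of Section~\ref{sec:main} we put $t=\abs{n-n^*}$ and
\[
 \eps=\begin{cases}\alpha\eta/32&\text{if }\Am>9/4,\\
                   \alpha t/(8m)&\text{if }\Am\le9/4,\end{cases}
 \qquad \delta=\frac{\eps^2}{16l+36},\qquad \tau=\delta^{2l}\,\frac tm .
\]
Then $\tau=\Theta(t/m)$ if $\Am>9/4$, and $\tau=\Theta((t/m)^9)$ otherwise. The
definition of $w_-$ and $w_+$ gives $t\ge\sqrt m$ and
\begin{equation}\label{eq:parameters}
 \delta=\Omega(m^{-1/9}),\qquad \tau\sqrt m=\Omega(C),\qquad
 \text{and in part (i) also}\quad \tau t=\Omega(C\ln m).
\end{equation}
We claim that there is an integer $n'$ between $n$ and $n^*$ with
\begin{equation}\label{eq:nprime}
 \abs{n'-n}\ge t/3,\qquad\abs{n'-n^*}\ge t/3,\qquad\abs{\lambda(G_{n'})-1}\ge2\eps .
\end{equation}
For $l\ge3$ the last condition always holds. For $l=2$ we have
$\lambda(G_j)=2\ceil{\alpha j}/m$. At the smallest and the largest integer in the
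middle third of the interval between $n$ and $n^*$, these values differ by at
least $\alpha t/(2m)$. So one of them has distance at least $\alpha t/(4m)$ from
$1$. This is at least $2\eps$, unless $\Am>9/4$ and $t<\eta m/4$. In that remaining
case Lemma~\ref{lem:location}~(c) shows that every $n'$ in the interval has
$\lambda(G_{n'})\le(2\alpha n^*+2t+2)/m\le1-\eta/4\le1-2\eps$. We fix an $n'$ that
satisfies \eqref{eq:nprime}.

\subsection{Below the Threshold the Means Should be Moved Apart}\label{sec:below}
Here we prove Lemma~\ref{lem:below}. Let $H$ be the subgraph of $G$ with left node
set $S-\{y,z\}$. Given $H$, let $\mathrm{fail}(d,d')$ be the probability that $G$
is not matchable if $y$ and $z$ have degrees $d$ and $d'$. Then $K_{yz}=\E Q$, where
\[
 Q=\mathrm{fail}(l,l)-2\,\mathrm{fail}(l,l+1)+\mathrm{fail}(l+1,l+1).
\]
If $H$ is not matchable, then $Q=0$. For matchable $H$ we use the following
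result of \cite[Section~2.1]{DR}. The set $T-B(H)$ splits into classes
$I_1,I_2,\dots$ such that two distinct nodes can be left uncovered together by a
left-perfect matching of $H$ if and only if they lie in different classes. With
$\beta=\beta(H)$ and $\gamma_j=\abs{I_j}/m$, this gives
\[
 \mathrm{fail}(d,d')=\beta^{d}+\beta^{d'}-\beta^{d+d'}
 +\sum_j\big[(\beta+\gamma_j)^{d}-\beta^{d}\big]\big[(\beta+\gamma_j)^{d'}-\beta^{d'}\big].
\]
Writing $g(\xi)=\xi^l(1-\xi)$, we get, as in \cite[Section~3]{DR},
\begin{equation}\label{eq:Q}
 Q=\sum_j\big[g(\beta+\gamma_j)-g(\beta)\big]^2-g(\beta)^2 .
\end{equation}
So $Q\ge-1$ always holds. Both signs occur, and we have to show that the
positive values prevail on average. Call $H$ \emph{typical} if
$\abs{B(H)}\le m^{1/3}$ and $H$ has at least $\eta m$ isolated right nodes.

Let $H$ be typical and matchable, and let $b=\abs{B(H)}$. Each isolated right node
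forms a class by itself. For such a class, $\gamma_j=1/m$ and
\[
 g\Big(\frac{b+1}m\Big)-g\Big(\frac bm\Big)
 \ge\frac{(b+1)^{l-1}}{m^l}-\frac{(l+1)(b+1)^l}{m^{l+1}}
 \ge\frac{(b+1)^{l-1}}{2m^l}.
\]
Keeping only these classes in \eqref{eq:Q}, we find
\begin{equation}\label{eq:Qtypical}
 Q\ge\frac{(b+1)^{2l-2}}{m^{2l}}\Big(\frac{\eta m}4-b^2\Big)\ge\frac\eta8\,m^{1-2l}.
\end{equation}

It remains to bound the probability that $H$ is not typical. We have $n<n'<n^*$,
and $G_{n^*}$ has at least $\alpha t/3-1\ge\alpha t/4$ more nodes of degree $l$ than
$G_{n'}$. Since $G_{n^*}$ is matchable with probability at least $1/2$,
Lemmas~\ref{lem:gap}~(a) and~\ref{lem:sprinkle} yield
\begin{equation}\label{eq:Btail}
 \Pr\big(\abs{B(G_{n'})}>m^{1/3}\big)\le m\,e^{-\delta m^{1/3}}+4e^{-\alpha^2\tau t/64}.
\end{equation}
By Hoeffding's inequality, $\abs{X-pn}\le p\alpha t/3$ holds except with
probability $2e^{-\Omega(t^2/m)}$. Condition on degrees with this property. Then
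$X\le pn'$ and $n-X\le\alpha n'$, so we can couple the graphs such that
$H\subseteq G_{n'}\subseteq G_{n^*}$. In particular $B(H)\subseteq B(G_{n'})$, and $H$
is matchable with conditional probability at least $1/2$.

We combine this with \eqref{eq:Btail} and Lemma~\ref{lem:location}~(a). By
\eqref{eq:parameters} we have $\delta m^{1/3}=\Omega(m^{2/9})$ and
$t^2/m\ge\tau t=\Omega(C\ln m)$. Hence, for large $C$ and $m$, the graph $H$ fails to
be typical with probability at most $m^{-2l}$, and it is typical and matchable
with probability at least $1/3$. With \eqref{eq:Qtypical} we conclude that
\[
 K_{yz}\ge\frac{\eta}{24}\,m^{1-2l}-m^{-2l}>0 ,
\]
which proves Lemma~\ref{lem:below}.\proofEnd

\subsection{Concavity Limits the Gain from Large Deviations}\label{sec:five}
Here we prove Lemma~\ref{lem:five}. The argument uses only that $F$ is nonnegative
and nondecreasing. Let $q(k)=\Pr(X'=k)$, let $\sigma^2\le n/4$ be the variance of
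$X'$, and let $s=\max\{\sigma,1\}$. We need two properties of $q$:
\begin{align}
 q(k)-q(k-1)&\le s^{-2}&&\text{for all }k,\label{eq:smooth}\\
 \Pr(X>k)&\le4s^2\big(q(k-1)-q(k)\big)&&\text{for }k\ge k_0.\label{eq:tail}
\end{align}

Inequality \eqref{eq:smooth} is trivial for $\sigma\le1$. The characteristic
function $\varphi$ of $X'$ satisfies, for $\abs\omega\le\pi$,
\[
 \abs{\varphi(\omega)}=\prod_{x\ne y,z}\big(1-4p_x(1-p_x)\sin^2(\omega/2)\big)^{1/2}
 \le e^{-2\sigma^2\omega^2/\pi^2}.
\]
For $\sigma>1$, Fourier inversion and $\abs{1-e^{i\omega}}\le\abs\omega$ therefore give
\[
 \abs{q(k)-q(k-1)}\le\frac1\pi\int_0^\infty\omega\,e^{-2\sigma^2\omega^2/\pi^2}\,d\omega
 =\frac{\pi}{4\sigma^2}\le s^{-2}.
\]

For \eqref{eq:tail} we use Darroch's theorem~\cite{Dar}: a sum of independent
Bernoulli variables has a unimodal distribution, and its modes differ from its
mean by less than $1$. So its mass function is nonincreasing on the integers that
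are at least as large as the mean. The distribution proportional to
$(1+1/s)^kq(k)$ belongs to such a sum, with parameters
\[
 \frac{p_x(1+1/s)}{1+p_x/s}\le p_x+\frac{p_x(1-p_x)}s ,\qquad x\ne y,z .
\]
Its mean is at most $pn+\sigma^2/s\le pn+\sigma\le k_0-1$. Consequently
$q(k)\le\frac s{s+1}\,q(k-1)$ for all $k\ge k_0$. Summing a geometric series, we get
for these $k$
\[
 \Pr(X>k)\le\Pr(X'\ge k-1)\le(s+1)\,q(k-1)\le(s+1)^2\big(q(k-1)-q(k)\big),
\]
which implies \eqref{eq:tail}.

Now let $f(k)=F(k+1)-F(k)\ge0$. Then
\[
 K_{yz}=(A_1-A_0)-(A_2-A_1)=\sum_{k\ge0}f(k)\big(q(k)-q(k-1)\big).
\]
The hypothesis $K_{yz}\ge0$ and \eqref{eq:smooth} give
\[
 \sum_{k\ge k_0}f(k)\big(q(k-1)-q(k)\big)
 \le\sum_{0\le k<k_0}f(k)\big(q(k)-q(k-1)\big)\le\frac{F(k_0)}{s^2}.
\]
By \eqref{eq:tail} it follows that
\[
 \E F(X)\le F(k_0)+\sum_{k\ge k_0}f(k)\Pr(X>k)\le5F(k_0),
\]
which proves Lemma~\ref{lem:five}.\proofEnd

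\subsection{The Success Probability is Log-concave}\label{sec:logconcave}
In preparation for Lemma~\ref{lem:above} we show that the first of several equal
changes of degree has the largest relative effect. We admit the degree $\infty$,
which stands for $N_x=T$. The lemma is a weighted form of the matroid inequality
of Stanley~\cite{Sta}, which Yan~\cite{Yan} extended from regular matroids to all
matroids by the method used below.

\begin{lemma}\label{lem:logconcave}
Consider a random graph with $n\le m$ left nodes of deterministic degrees, of
which at least $h\ge1$ have degree $d$. For $0\le i\le h$ let $P_i$ be the success
probability after $i$ of these nodes have been given degree $d'$ instead. Then
$P_{i+1}/P_i$ is nonincreasing in $i$. In particular, $P_h\le P_0\,(P_1/P_0)^h$.
\end{lemma}

\begin{proof}
We use the following theorem \cite[Theorem~3.10 and Corollary~2.11]{BH}; see
also~\cite{AOV}. Let $\Phi(w)=\sum_{J}\prod_{e\in J}w_e$, where $J$ runs through the
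bases of a matroid of rank $n\ge2$, and let $u_3,\dots,u_n$ be nonnegative vectors.
Then the Hessian $\mathcal H$ of the quadratic form
$\partial_{u_3}\cdots\partial_{u_n}\Phi$ has at most one positive eigenvalue. As
$\mathcal H$ has nonnegative entries and is not positive definite on any plane,
all nonnegative vectors $u,v$ satisfy
\begin{equation}\label{eq:AF}
 (u^{\top}\mathcal Hv)^2\ge(u^{\top}\mathcal Hu)\,(v^{\top}\mathcal Hv).
\end{equation}

Let $L\ge n$, and take as ground set all pairs $(N,j)$ with $N\subseteq T$ and
$1\le j\le L$. A set of $n$ pairs is a basis if its sets $N$ have a system of
distinct representatives. This is a transversal matroid truncated to rank $n$. We
identify the distribution of a neighborhood $N_x$ with the vector whose entry at
$(N,j)$ is $\Pr(N_x=N)/L$. For $n$ such vectors,
$\partial_{u_1}\cdots\partial_{u_n}\Phi$ is the probability that independent samples
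from $u_1,\dots,u_n$ are distinct and form a basis. It differs from the success
probability of the corresponding graph by at most $n^2/L$.

For $0<i<h$, the graphs that define $P_{i-1}$, $P_i$, and $P_{i+1}$ agree in the
degrees of $n-2$ nodes. Let $u_3,\dots,u_n$ belong to these nodes, and let $u$ and
$v$ belong to the degrees $d$ and $d'$. For $L\to\infty$, inequality \eqref{eq:AF}
becomes $P_i^2\ge P_{i-1}P_{i+1}$. All $P_i$ are positive, so the lemma
follows.\proofEnd
\end{proof}

We also need to compare different changes at a single node. Let $H$ have $n-1$
left nodes, and let $\psi(d)$ be the success probability after a node of degree
$d$ has been added. By Lemma~\ref{lem:blocked}~(a),
\[
 \psi(d)=\E\big[\mathbf 1_{\{H\text{ matchable}\}}\,(1-\beta^d)\big],
\]
where $\beta=\beta(H)<n/m$ and $\beta^\infty=0$. For $l<d<\infty$ we have
$\beta^l-\beta^d\le(d-l)(\beta^l-\beta^{l+1})$. If $n\le(1-\eta/2)m$, then also
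$\beta^l\le(2/\eta)(\beta^l-\beta^{l+1})$. Taking expectations and using
$1+\kappa(r-1)\le r^\kappa$ for $r,\kappa\ge1$, we obtain
\begin{align}
 \psi(d)/\psi(l)&\le\big(\psi(l+1)/\psi(l)\big)^{d-l}
   &&\text{for }l<d<\infty,\label{eq:finite}\\
 \psi(\infty)/\psi(l)&\le\big(\psi(l+1)/\psi(l)\big)^{2/\eta}
   &&\text{if }n\le(1-\eta/2)m.\label{eq:infinite}
\end{align}

\subsection{Above the Threshold Large Deviations Pay Off}\label{sec:above}
Here we prove Lemma~\ref{lem:above} and Proposition~\ref{prop:gain}. Now
$n^*<n'<n$. Let $k_1=\floor{pn+\alpha t/6}$, and note that $k_1<n$. We first show
that $F(k_1)$ is small, deduce that $F$ grows quickly up to $k_1$, and then compare
this growth with the decay of the binomial distribution.

\smallskip\noindent\emph{Step 1: $F(k_1)$ is small.}
Since $n'>n^*$, the graph $G_{n'}$ fails to be matchable with probability more than
$1/2$. By \eqref{eq:parameters} we have $\delta^3m\to\infty$, so
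Lemma~\ref{lem:gap}~(b) gives $\Pr(\beta(G_{n'})\ge\delta)\ge1/4$. We can couple the
graphs such that $G_{n'}\subseteq G(n,k_1)$, because $k_1\ge\floor{pn'}$ and the
number of additional nodes of degree $l$ is
$n-k_1-\ceil{\alpha n'}\ge\alpha t/6-1\ge\alpha t/8$. By Lemma~\ref{lem:sprinkle},
\begin{equation}\label{eq:small}
 F(k_1)\le8e^{-R},\qquad\text{where }R=\alpha^2\tau t/256 .
\end{equation}
Since $\tau t\ge\tau\sqrt m=\Omega(C)$, we may assume $R\ge2\ln16$.

\smallskip\noindent\emph{Step 2: $F$ grows quickly.}
We show that there is a constant $c_1$ with
\begin{equation}\label{eq:growth}
 F(k+1)\ge e^{c_1\tau}F(k)\qquad\text{for }0\le k\le k_1 .
\end{equation}
The ratios $F(k+1)/F(k)$ are nonincreasing by Lemma~\ref{lem:logconcave}. So it
suffices to prove $\ln r=\Omega(\tau)$ for $r=F(k_1+1)/F(k_1)\ge1$. There are two
cases.

\emph{Case $t\le\alpha\eta m/2$.} Lemma~\ref{lem:location}~(b) gives
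$n\le(1-\eta/2)m$ and $k_1\le pn^*+t\le n^*$. So $G(n,k_1)$ has at least $t$ nodes of
degree $l$. We give $t$ of them degree $\infty$. These nodes can be matched last, so
the new success probability is $F_{n^*}(k_1)\ge F_{n^*}(\floor{pn^*})\ge1/2$. By
\eqref{eq:infinite}, the first of the $t$ changes gains a factor of at most
$r^{2/\eta}$. Lemma~\ref{lem:logconcave} and \eqref{eq:small} yield
$1/2\le8e^{-R}\,r^{2t/\eta}$. Hence $\ln r\ge\eta R/(4t)=\Omega(\tau)$.

\emph{Case $t>\alpha\eta m/2$.} Here $R\ge c_2m$ for a constant $c_2$. Fix an integer
constant $d\ge\max\{l+2,\,4/c_2\}$, and let $P$ be the success probability if all $n$
left nodes have degree $d$. Matching the nodes greedily, one after the other,
shows that
\[
 \ln P\ge\sum_{i=0}^{m-1}\ln\big(1-(i/m)^d\big)
 =-\sum_{j\ge1}\frac1j\sum_{i=0}^{m-1}\Big(\frac im\Big)^{dj}
 \ge-\sum_{j\ge1}\frac m{dj^2}\ge-\frac{c_2m}2 .
\]
On the other hand, Lemma~\ref{lem:logconcave} gives $F(n)\le r^nF(k_1)$ and
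$F(n)/F(n-1)\le r$. Starting from $G(n,n)$, we raise all degrees from $l+1$ to $d$.
Apply \eqref{eq:finite} with $H=G(n-1,n-1)$, so that $\psi(l)=F(n-1)$ and
$\psi(l+1)=F(n)$. The first change gains the factor
$\psi(d)/\psi(l+1)\le\psi(d)/\psi(l)\le r^{d-l}$. Using Lemma~\ref{lem:logconcave}
once more, we get
\[
 e^{-c_2m/2}\le P\le r^{(d-l)n}F(n)\le r^{dm}F(k_1)\le8\,r^{dm}e^{-c_2m}.
\]
Hence $\ln r\ge c_2/(4d)$ for large $m$. As $\tau\le1$, this completes the proof of
\eqref{eq:growth}.

\smallskip\noindent\emph{Step 3: the binomial sequence profits.}
Let $X$ be binomially distributed with parameters $n$ and $p$. For $0<j<n$ we have
the standard estimate
\[
 \Pr(X=j)\ge(2n)^{-1/2}\exp\big(-(j-pn)^2/(p\alpha n)\big),
\]
which follows from Stirling's formula by bounding the relative entropy by the
$\chi^2$-distance. Let $u$ be an integer with $\sqrt m\le u\le\alpha t/12$. We sum the
estimate over the integers $j\in[pn+2u,pn+3u]$, of which there are at least $u$.
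Since $\eta m\le n\le m$, there is a constant $c_3$ such that
\begin{equation}\label{eq:binomial}
 \Pr(X\ge pn+2u)\ge e^{-c_3u^2/m}.
\end{equation}
We may assume $c_3\ge6c_1/\alpha$, and we choose $u=\floor{c_1\tau m/(2c_3)}$. Then
$u\le\alpha t/12$ because $\tau m\le t$, and $u\ge\sqrt m$ for large $C$ by
\eqref{eq:parameters}. From $k_0\le pn+\sqrt m$ we get $k_0+u\le pn+2u$, and thus
$k_0+u\le k_1$. Now \eqref{eq:growth} and \eqref{eq:binomial} give
\[
 \frac{\E F(X)}{F(k_0)}\ge\Pr(X\ge k_0+u)\,\frac{F(k_0+u)}{F(k_0)}
 \ge e^{c_1\tau u-c_3u^2/m}\ge e^{c_1\tau u/2}=e^{\Omega(\tau^2m)} .
\]
By \eqref{eq:parameters} the right-hand side exceeds $5$ for large $C$. This proves
Lemma~\ref{lem:above} and completes the proof of Theorem~\ref{thm:main}. The fixed
sequence has success probability at most $F(\ceil{pn})\le F(k_0)$, so the same
inequality proves Proposition~\ref{prop:gain}.\proofEnd

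\section{Conclusion}
For every non-integral average degree $\Am>2$ and all large $m$, the optimal
sequence is the fixed one below the matching threshold and the binomial one above
it, as Dietzfelbinger and Rink predicted. The change takes place within a window
of sublinear width around the point $n^*$ where the success probability passes
$1/2$. Our results do not say which sequences are optimal inside this window. In
particular, it remains open whether a mixture of fixed and random degrees can be
optimal there. We do not expect the exponent $17/18$ for $\Am\le9/4$ to be best
possible.

\appendix
\section{The Blocked Nodes Form the Largest Saturated Set}\label{app:blocked}
We prove Lemma~\ref{lem:blocked}.

(a) A larger matching consists of an edge from $x$ to some $v\in N_x$ and a maximum
matching of $H$ that misses $v$. Such a pair exists if and only if
$N_x\not\subseteq B(H)$.

(b) Let $W$ be saturated, and suppose that a matching $M$ misses a node of $W$.
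Remove from $M$ the fewer than $\abs W$ edges that meet $W$. This frees the left
nodes that saturate $W$, and matching them onto $W$ gives a matching larger than
$M$. Hence $W\subseteq B(H)$.

Now fix a maximum matching $M$. Let $U$ be the set of right nodes that are either
missed by $M$ or joined to such a node by an alternating path that starts with an
edge of $M$. Exchanging the edges along this path shows that no node of $U$ is
blocked. Conversely, let the right node $v$ be covered by $M$ and missed by a
maximum matching $M'$. The component of $v$ in the symmetric difference of $M$ and
$M'$ is a path of even length, and so $v\in U$. Thus $U=T-B(H)$.

Let $v\in B(H)$, let $x$ be its partner in $M$, and suppose that $x$ has a neighbor
$u\in U$. All right nodes on the alternating path from $u$ belong to $U$, so the path
avoids $v$, and therefore also $x$. Putting $v$ and $x$ in front of it shows
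$v\in U$, a contradiction. So the partners of the blocked nodes saturate $B(H)$.

(c) A set that is saturated in $H$ is saturated in $H'$, which gives the first
statement. If $N_x-B(H)=\{u\}$, then $x$ is not among the nodes that saturate $B(H)$.
Hence $B(H)\cup\{u\}$ is saturated, contrary to (b).\proofEnd

\section{Location of the Threshold}\label{app:location}
We prove Lemma~\ref{lem:location}. Each of (a)--(c) remains true if $\eta$ is
decreased, so we may treat them separately.

(a) Condition on the degrees. There are at most $(l+1)m$ choices, so the expected
number of isolated right nodes is at least $m(1-1/m)^{(l+1)m}\ge4^{-(l+1)}m$. Each
choice affects this number by at most $1$, and McDiarmid's inequality gives the
statement for $\eta\le4^{-(l+1)}/2$.

(b) Clearly $n^*\le m$. With positive probability $G_{n^*}$ is matchable and has at
least $\eta m$ isolated right nodes. Hence $n^*\le(1-\eta)m$. For the lower bound
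let $\delta_0$ be the value of $\delta$ in Lemma~\ref{lem:gap} for $\eps=1/4$, and
let $j=\floor{\delta_0m}$. Then $\lambda(G_j)\le1/2$, and $\beta(G_j)\le\delta_0$
always holds. By Lemma~\ref{lem:gap}~(b), the graph $G_j$ is matchable with
probability $1-O(1/m)$. So $n^*\ge j$.

(c) For constant $c>0$, the graph $G_{\floor{cm}}$ converges locally to the two-type
Galton--Watson tree whose left and right degrees have generating functions
$\alpha\xi^2+p\xi^3$ and $e^{c\Am(\xi-1)}$. We apply the formula of Bordenave,
Lelarge, and Salez \cite[Theorem~3]{BLS} to these functions. After a change of
variable, it says that the number of left nodes missed by a maximum matching,
divided by $m$, converges in probability to
\[
 \max_{0\le\xi\le1-e^{-c\Am}}\Big[c\,(\alpha\xi^2+p\xi^3)-\xi-(1-\xi)\ln(1-\xi)\Big].
\]
For $c=1/(2\alpha)$ the bracket equals $\big(\frac p{2\alpha}-\frac16\big)\xi^3+O(\xi^4)$.
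This is positive for small $\xi>0$, because $p>1/4$. By continuity the maximum is
positive for some constant $c<1/(2\alpha)$. For this $c$ and large $m$ we have
$n^*\le cm$, which proves (c).

Finally, let $h=\ceil{1/\min\{p,\alpha\}}$. Comparing the numbers of nodes of both
degrees shows that the graph $G$ of the fixed sequence with $n$ left nodes can be
coupled such that $G_{n-h}\subseteq G\subseteq G_{n+h}$. The fixed sequence is near
optimal and $h$ is constant, so (DR2) implies $n^*/m\to c^*(\Am)$.\proofEnd
\end{document}
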